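\documentclass{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A short proof of Schirmer's bound]{A short proof of Schirmer's bound on tunnel number degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Schirmer's theorem that the tunnel number of a connected sum of knots in $S^3$ is at least that of either summand. We replace a Morse function on a knot exterior by a circle-invariant function on a solid torus, and compare their critical points by counting the vertices of a tree. The same argument recovers the theorems of Schirmer and Li on the Heegaard genus of manifolds glued along a torus.
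\end{abstract}

\maketitle

The exterior $E(K)$ of a knot $K\subset S^3$ becomes a handlebody once enough properly embedded arcs have been removed from it. The least number of arcs that will do is the {\em tunnel number} $t(K)$. Writing $g$ for Heegaard genus, we have $g(E(K))=t(K)+1$.

Tunnel number is not additive. Morimoto \cite{mor} found knots with $t(K_1)=2$, $t(K_2)=1$ and $t(K_1\#K_2)=2$, and Kobayashi \cite{kob} showed that the loss is unbounded. In the other direction, Scharlemann and Schultens proved that a sum of $n$ non-trivial knots has tunnel number at least $n$ \cite{ss1}, and that a sum of prime knots retains at least a third of the total tunnel number of its summands \cite{ss2}. Schirmer \cite{schir} then proved that
\[
t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\},
\]
which is sharp by Morimoto's examples. Li \cite{li} extended this by showing that no satellite knot has smaller tunnel number than its pattern.

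Both Schirmer and Li replace a knot exterior $W$ by a solid torus $W'$, and then imitate inside $W'$, surface by surface, the part of a generalized Heegaard surface that lay in $W$. Most of their work goes into constructing these surfaces and checking that the pieces between them assemble into compression bodies. In this paper we show that this work can be avoided, because a single number is all that needs to be compared.

The argument runs as follows. Thin position supplies a Morse function $f$ on $E(K_1\#K_2)$ which realizes the Heegaard genus and whose level curves on the boundary of $W\cong E(K_1)$ are meridians. On $\partial W$, then, $f$ is a function on a circle. We extend this to a function $F$ on the disk and pull it back to $W'=S^1\times D^2$. What this contributes to the genus is determined by the number of interior extrema of $F$. The level surfaces of $f|_W$ form a tree, and we use the tree to draw the level curves of $F$. An extremum is needed only at certain vertices where the genus of the level surface drops in the direction of the root. Since the genus is zero at the leaves, such drops are paid for by rises elsewhere in the tree. The bound follows.

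The use of thin position, the passage from $W$ to $W'$, and the role of separating surfaces all come from \cite{schir}. Ordering annuli by boundary compressions, as in Lemma \ref{annuli}, is a device found in \cite{ss2}, \cite{schir} and \cite{li}. The polygons of Lemma \ref{disk} adapt a construction in \cite[Section 5]{ss2}, with distance in a tree taking the place of height. Trees of level surfaces were used in \cite{ss3} to prove the corresponding inequality for width. What appears to be new is the comparison made in Lemmas \ref{count} and \ref{disk}. Beyond basic Morse theory and standard facts about compression bodies, we assume only Proposition \ref{thin}, which is also Schirmer's starting point.

Section 1 produces the function $f$. Section 2 carries out the replacement, ending with Theorem \ref{replace}. In Section 3 we deduce the bound (Theorem \ref{main}). We then show that the more general theorems of Schirmer and Li follow as well.

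Throughout, $M$ is a compact, connected, orientable $3$-manifold with no spheres in its boundary. Morse functions have no critical points on the boundary of their domain, and we refer to their values as {\em heights}. A {\em compression body} $V$, which we allow to be disconnected, is built from balls and a product $\partial_-V\times[0,1]$ by attaching $1$-handles away from $\partial_-V=\partial_-V\times\{0\}$. Here $\partial_-V$ is a closed, possibly empty surface without sphere components, and $\partial_+V=\partial V-\partial_-V$.

\section{Adapted Morse functions}

\begin{definition}
Let $f$ be a Morse function on a compact $3$-manifold, with $c_i$ critical points of index $i$. The {\em cost} of $f$ is
\[
c(f)=c_1+c_2-c_0-c_3.
\]
If $f$ is defined on $M$ and is locally constant on $\partial M$, its {\em genus} $g(f)$ is given by $2g(f)-2=c(f)-\chi(M)$.
\end{definition}

\begin{obs}\label{genus}
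We have $g(M)\leq g(f)$. Indeed, write $\partial M=\partial_0M\sqcup\partial_1M$, where $f$ increases into $M$ along $\partial_0M$ and decreases into $M$ along $\partial_1M$. Then $f$ gives a handle decomposition of $M$ based on $\partial_0M$. When the handles are ordered by index, the surface $\Sigma$ between the $1$-handles and the $2$-handles is a Heegaard surface, and
\[
\chi(\Sigma)=\chi(\partial_0M)+2c_0-2c_1=\chi(\partial_1M)+2c_3-2c_2.
\]
Averaging gives $\chi(\Sigma)=\chi(M)-c(f)$, so $\Sigma$ has genus $g(f)$.
\end{obs}

\begin{definition}
A {\em generalized Heegaard surface} $\G=\G_+\sqcup\G_-$ cuts $M$ into a sequence of compression bodies $V_1,\ldots,V_{2n}$, with $\partial_+V_j=\partial_+V_{j+1}\subset\G_+$ for odd $j$ and $\partial_-V_j=\partial_-V_{j+1}\subset\G_-$ for even $j<2n$. We call $\G$ {\em minimal} if $\chi(\G_-)-\chi(\G_+)=2g(M)-2$, that is, if it amalgamates to a Heegaard surface of least genus.
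\end{definition}

The next statement combines the thin position of Scharlemann and Thompson \cite{st} with a lemma of Schultens \cite[Lemma 6]{schul}. See \cite[Theorem 2.10 and Lemma 2.11]{ss2}.

\begin{prop}\label{thin}
If $M$ is irreducible and $Q\subset M$ is a properly embedded incompressible annulus or torus, then some minimal generalized Heegaard surface meets $Q$ transversely, and only in circles that are essential in both surfaces.
\end{prop}

\begin{definition}
Let $\A$ be a torus or a disjoint union of annuli in a $3$-manifold. A Morse function $f$ on the manifold is {\em adapted} to $\A$ if it has no critical points on $\A$, and $\A$ can be written as $S^1\times C$ so that
\[
f(\phi,\theta)=h(\theta)
\]
for a Morse function $h$ on the $1$-manifold $C$. The circles $S^1\times\{\theta\}$ are the {\em level circles}, and those with $h'(\theta)=0$ are the {\em folds}. We also ask that the folds and the critical points of $f$ all lie at different heights, which a small perturbation achieves.
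\end{definition}

\begin{lem}\label{annuli}
Let $\A$ be a disjoint union of incompressible annuli properly embedded in a compression body $V$. There is a Morse function $f:V\to[0,1]$ adapted to $\A$, with $f^{-1}(0)=\partial_-V$ and $f^{-1}(1)=\partial_+V$, whose critical points have index $0$ or $1$.
\end{lem}

\begin{proof}
We induct on the number of annuli. Suppose first that some component $A$ of $\A$ has a boundary compressing disk $\Delta$ which has an arc of its boundary on $\partial_+V$ and misses the other annuli. Let $N$ be a regular neighborhood of $A\cup\Delta$, taken on the side of $A$ that contains $\Delta$. Then $N\cong A\times[0,1]$, and the frontier of $N$ consists of $A$ and a disk $D$ disjoint from $\A$. Cutting $V$ along $D$ gives a compression body $V'$ in which $A$ is parallel into $\partial_+V'$ across $N$. So $\partial_+V'$ has a collar in which $A$ is the product of a circle and a U-shaped arc, while the other annuli are vertical. Define $f$ below this collar by induction, and extend it by the collar coordinate, so that $A$ has one fold. Finally, extend it over the $1$-handle dual to $D$ with one critical point of index $1$, and rescale.

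Now suppose there is no such $\Delta$. Among the systems of disks that cut $V$ into balls and $\partial_-V\times[0,1]$, choose $\D$ meeting $\A$ in as few components as possible. Any circle of $\D\cap\A$ bounds a disk in $\A$, by incompressibility. Surgery on $\D$ along an innermost such disk, or along an outermost disk cut from $\A$ by an inessential arc, would give a system with fewer intersections. So $\D\cap\A$ consists of essential arcs of $\A$. An outermost one in $\D$ would cut off a disk $\Delta$, so in fact $\D\cap\A=\emptyset$.

Thus $\A$ lies in $\partial_-V\times[0,1]$. There, by \cite[Section 3]{wald}, we may choose the product structure so that each annulus is either vertical, or boundary parallel with a single fold. Use the product coordinate on this part of $V$, put one minimum in each ball, and then put one critical point of index $1$ in each $1$-handle dual to $\D$.
\end{proof}

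\begin{prop}\label{adapt}
Let $T$ be an incompressible torus in the interior of $M$, and let $\G$ be a minimal generalized Heegaard surface which meets $T$ transversely in circles that are essential in $T$. Then there is a Morse function $f$ on $M$, locally constant on $\partial M$ and adapted to $T$, with $g(f)=g(M)$. Its level circles are parallel to $\G\cap T$, and may be given any slope if $\G\cap T=\emptyset$.
\end{prop}

\begin{proof}
If $\G\cap T\neq\emptyset$, then $T$ meets each $V_j$ in incompressible annuli. Apply Lemma \ref{annuli} to each $V_j$, turn the function upside down when $j$ is even, and stack the results to obtain $f$. The cost on $V_j$ is $\frac12(\chi(\partial_-V_j)-\chi(\partial_+V_j))$, so
\[
c(f)=\tfrac12\chi(\partial M)+\chi(\G_-)-\chi(\G_+)=\chi(M)+2g(M)-2.
\]

If $\G\cap T=\emptyset$, then $T$ is parallel to a component of some $\partial_-V_j$. Make the same construction with no annuli, so that $T$ lies in a regular level. Then add $\epsilon\cos\theta$, cut off away from $T$, for a small $\epsilon>0$ and any coordinates $(\phi,\theta)$ on $T$.
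\end{proof}

\section{Passing to the solid torus}

\begin{conv}
In this section $W$ is a compact, connected, orientable $3$-manifold whose boundary is a torus $T$. We fix a Morse function $f$ on $W$ adapted to $T$, and write $f(\phi,\theta)=h(\theta)$ on $T=S^1\times S^1$.
\end{conv}

\begin{definition}
A fold is {\em convex} if its points are local extrema of $f$ on $W$, and {\em concave} otherwise. In suitable local coordinates with $W=\{y\geq0\}$, and up to a sign and a constant, $f=\theta^2+y$ at a convex fold and $f=\theta^2-y$ at a concave one. Put
\[
d=\#\{\text{convex folds}\}-\#\{\text{concave folds}\}.
\]
A Morse function $f'$ on another manifold $W'$ with boundary $T$ {\em matches} $f$ if it equals $f$ on $T$ and has the same convex folds.
\end{definition}

\begin{obs}\label{glue}
Suppose that Morse functions on the two sides of $T$ both restrict to $h(\theta)$, and that each fold is convex on exactly one side. Near $T$ both functions increase along a common vector field, which can be taken transverse to $T$ near the folds and tangent to $T$ elsewhere. Their union can therefore be smoothed without creating critical points.

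In particular, let $M=X\cup_TW$, and suppose that $f$ is the restriction of a Morse function $f_M$ which is locally constant on $\partial M$. If $f'$ matches $f$ and $c(f')\leq c(f)$, then $g(X\cup_TW')\leq g(f_M)$. This follows from Observation \ref{genus}, since $\chi(W')=\chi(W)=0$.
\end{obs}

\begin{definition}
The {\em Reeb graph} $R$ of $f$ is obtained from $W$ by collapsing each component of each level set to a point. Its vertices are the components that contain a critical point or a fold. The interior points of an edge $e$ are parallel connected surfaces, whose genus we denote by $g_e$. If all these surfaces separate $W$, then $R$ is a tree.
\end{definition}

\begin{obs}\label{vertices}
The local models show that there are two kinds of vertex.
\begin{enumerate}
\item A critical point of index $0$ or $3$, or a convex fold, gives a vertex of valence $1$. The nearby surfaces are spheres or annuli, so they have genus $0$.
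\item On passing a critical point of index $1$ or $2$, or a concave fold, in the appropriate direction, an annulus is added to the level surface. It joins the boundaries of two deleted disks or, at a fold, the two level circles beside the fold. If it joins different components, the vertex has valence $3$, and one of the three genera is the sum of the other two. Otherwise the vertex has valence $2$, and the annulus raises the genus by $1$.
\end{enumerate}
\end{obs}

\begin{conv}
From now on in this section, $R$ is assumed to be a tree. Let $\gamma:S^1\to R$ send $\theta$ to the point which contains $S^1\times\{\theta\}$. Fix $\theta_0$ so that the {\em root} $r=\gamma(\theta_0)$ is not a vertex. At each vertex $v$, let $e_v$ be the edge along which the path from $v$ to $r$ begins. A vertex $v$ of valence $2$ is {\em bad} if $e_v$ has smaller genus than the other edge at $v$. Let $b$ be the number of bad vertices.
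\end{conv}

\begin{lem}\label{count}
$c(f)\geq d+2b-2$.
\end{lem}

\begin{proof}
Let $n_i$ be the number of vertices of valence $i$. Since $R$ is a tree, $n_1-n_3=2$. By Observation \ref{vertices},
\[
c(f)-d=n_2+n_3-n_1=n_2-2,
\]
so we must show that $n_2\geq2b$.

Let $\delta(v)$ be the genus of $e_v$ minus the sum of the genera of the other edges at $v$. In $\sum_v\delta(v)$ every edge cancels, except that the edge containing $r$ appears twice with a plus sign. The sum is therefore non-negative. By Observation \ref{vertices}, $\delta(v)\leq0$ at vertices of valence $1$ or $3$. At a vertex of valence $2$, $\delta(v)=-1$ if $v$ is bad and $\delta(v)=1$ if not. Hence $0\leq(n_2-b)-b$.
\end{proof}

\begin{lem}\label{disk}
The function $h$ extends to a Morse function $F$ on $D^2$ which has at most $b$ interior local extrema, and whose local extrema on $\partial D^2$ correspond exactly to the convex folds.
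\end{lem}

\begin{proof}
We first cut $D^2$ into polygons. Mark one interior point, other than $r$, on each edge of $R$. Each mark cuts off a branch of $R$ not containing $r$, and any two branches are nested or disjoint. Call a component of the preimage of a branch under $\gamma$ an {\em excursion}. The excursions are arcs of $S^1-\{\theta_0\}$, and again any two are nested or disjoint. Since $\gamma$ can turn around only at vertices, each point that it sends to a mark is an end of exactly one excursion. So the straight chords joining the two ends of each excursion are disjoint. They cut $D^2$ into polygons whose sides are alternately chords and arcs of $S^1$. On each chord, let $F$ be constant and equal to the height of its mark.

Let $P$ be one of the polygons. Along each arc of $P$, the path $\gamma$ runs from a mark to a vertex and then to a mark. The two arcs of $P$ adjacent to a chord lie both inside or both outside its excursion, so they are mapped to the same side of its mark. Consequently all the arcs of $P$ pass through the same vertex $v$.

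Let $a$ be the height of $v$, and call a chord of $P$ {\em high} or {\em low} according as it lies above or below $a$. Since $v$ contains at most one fold, $P$ contains at most one critical point of $h$. The chords at the ends of an arc containing such a point are both high or both low. On every other arc $h$ is monotone, and the arc joins a low chord to a high one. The number of monotone arcs is therefore even, say $2k$, and $k=0$ exactly when $P$ is a bigon. We prescribe the level set $Z=P\cap F^{-1}(a)$ as follows; see Figure \ref{polygons}.

\begin{enumerate}
\item[(a)] If $k\geq1$ and $P$ contains no critical point of $h$, let $Z$ be a star joining an interior point of $P$ to the $2k$ points of height $a$ on the monotone arcs.
\item[(b)] If $k\geq1$ and $P$ contains a critical point of $h$, then $v$ has valence at least $2$, so the fold is concave. Draw the same star. The critical point lies between two of its rays. Bend one of them until it is tangent to $S^1$ at that point.
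\item[(c)] If $P$ is a bigon with a convex fold, let $Z$ be the critical point of $h$.
\item[(d)] If $P$ is a bigon with a concave fold, let $Z$ be a circle tangent to $S^1$ at the critical point of $h$.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\foreach \t in {45,135,225,315}{
  \draw (\t-20:1) arc (\t-20:\t+20:1);
  \draw[dashed] (\t+20:1) -- (\t+70:1);
  \draw[very thick] (0,0) -- (\t:1);}
\node at (0,.6) {$+$}; \node at (0,-.6) {$+$};
\node at (.6,0) {$-$}; \node at (-.6,0) {$-$};
\node at (0,-1.4) {(a)};
\end{scope}
\begin{scope}[xshift=2.8cm]
\draw (10:1) arc (10:50:1);
\draw (130:1) arc (130:170:1);
\draw (240:1) arc (240:300:1);
\draw[dashed] (50:1)--(130:1) (170:1)--(240:1) (300:1)--(10:1);
\draw[very thick] (150:1) .. controls (-.2,.2) and (-.45,-1) .. (0,-1)
  .. controls (.45,-1) and (.2,.2) .. (30:1);
\fill (0,-1) circle (2pt);
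\node at (0,.3) {$+$}; \node at (-.62,-.15) {$-$}; \node at (.62,-.15) {$-$};
\node at (0,-1.4) {(b)};
\end{scope}
\begin{scope}[xshift=5.6cm]
\draw (-40:1) arc (-40:220:1);
\draw[dashed] (220:1)--(-40:1);
\fill (0,1) circle (2pt);
\node at (0,.1) {$-$};
\node at (0,-1.4) {(c)};
\end{scope}
\begin{scope}[xshift=8.4cm]
\draw (-40:1) arc (-40:220:1);
\draw[dashed] (220:1)--(-40:1);
\draw[very thick] (0,.55) circle (.45);
\fill (0,1) circle (2pt);
\node at (0,.55) {$+$}; \node at (0,-.3) {$-$};
\node at (0,-1.4) {(d)};
\end{scope}
\end{tikzpicture}
\caption{The four kinds of polygon. Chords are dashed, $Z$ is bold, and dots are critical points of $h$. The signs are those of $F-a$, and may all be reversed.}
\label{polygons}
\end{figure}

In every case each chord lies in its own component of $P-Z$. Fill this component with level arcs parallel to the chord, joining points of $S^1$ at which $h$ has equal values. The only component left over is the disk inside the circle in case (d). Fill it with level circles around a single extremum. The sign of $F-a$ changes across every edge of $Z$, so $F$ can be taken to be regular along these edges. At the critical points of $h$ it has the convex or concave model, as required. At the center of a star we use the model $a+\operatorname{Re}z^k$. This is regular if $k=1$, and a small perturbation splits it into $k-1$ saddles if $k>1$. Each chord is high for the polygon on one side and low for the polygon on the other, so the pieces fit together without further critical points.

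It remains to count the bigons of type (d). The arc of such a bigon goes to $v$ along an edge $e$ and returns along $e$. Either this arc is an excursion, or it contains $\theta_0$ and so $r\in e$. In both cases $e=e_v$. The two level circles beside the fold lie on one surface of $e$, so by Observation \ref{vertices}(2), $v$ has valence $2$ and its other edge has genus $g_e+1$. Thus $v$ is bad. Different bigons contain different critical points of $h$, and so give different vertices. There are therefore at most $b$ of them.
\end{proof}

\begin{thm}\label{replace}
Suppose that the Reeb graph of $f$ is a tree. Let $W'$ be a solid torus with boundary $T$ in which the level circles are longitudes, meaning that they meet a meridian once. Then some Morse function $f'$ on $W'$ matches $f$ and has $c(f')\leq c(f)$.
\end{thm}

\begin{proof}
Take $F$ from Lemma \ref{disk}, with $m\leq b$ interior extrema and $s$ saddles. Doubling its level curves gives a singular foliation of $S^2$, with a center for each convex fold and a saddle for each concave one. The Poincar\'e--Hopf formula gives $2m-2s+d=2$, that is,
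\begin{equation}\label{euler}
2s=d+2m-2.
\end{equation}

Write $W'=S^1\times D^2$ so that the level circles are fibers of the projection $p:W'\to D^2$. Over a critical point of $F$ of index $i$, the function $F\circ p$ has a critical circle. Adding $\epsilon\cos\phi$, cut off away from this circle, replaces it by two critical points, of indices $i$ and $i+1$. This pair costs $2$ if $i=1$, and nothing if $i=0$ or $2$. The resulting function $f'$ matches $f$, and by \eqref{euler} and Lemma \ref{count},
\[
c(f')=2s\leq d+2b-2\leq c(f).\qedhere
\]
\end{proof}

\section{The Main Result}

\begin{thm}[Schirmer \cite{schir}]\label{main}
Any two knots $K_1,K_2\subset S^3$ satisfy
\[
t(K_1\#K_2)\geq\max\{t(K_1),t(K_2)\}.
\]
\end{thm}

\begin{proof}
By symmetry it is enough to show that $t(K_1\#K_2)\geq t(K_2)$, and we may assume that neither knot is trivial. Write $M=E(K_1\#K_2)=E(K_1)\cup_AE(K_2)$, where the incompressible annulus $A$ is meridional on both sides. By Proposition \ref{thin}, some minimal $\G$ meets $A$ only in core circles. Let $W$ be $E(K_1)$ with a thin collar of its boundary removed. Then $T=\partial W$ is incompressible in $M$, and $\G\cap T$ is a parallel copy of $\G\cap A$. Proposition \ref{adapt} gives a function $f$ on $M$, adapted to $T$, with $g(f)=g(M)$ and with meridians of $K_1$ as its level circles.

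Each component of a regular level of $f|_W$ can be capped off with meridian disks of $K_1$ to form a closed surface in $S^3$. It therefore separates $W$, and so the Reeb graph of $f|_W$ is a tree. Let $M'$ be the result of replacing $W$ by a solid torus in which the level circles are longitudes. Theorem \ref{replace} and Observation \ref{glue} give $g(M')\leq g(M)$. But $M'$ is $E(K_2)$ with a solid torus attached along the annulus $A$, and $A$ is longitudinal in that solid torus. Hence $M'\cong E(K_2)$, and
\[
t(K_2)=g(M')-1\leq g(M)-1=t(K_1\#K_2).\qedhere
\]
\end{proof}

Schirmer and Li each obtain Theorem \ref{main} from a more general statement about gluing along tori. We did not need either statement, but both follow from the same construction. The first is Theorem 3.23 in the arXiv version of \cite{schir}.

\begin{thm}[Schirmer]
Let $M=X\cup_TW$, where $T$ is an incompressible torus, and let $\G$ be a minimal generalized Heegaard surface which meets $T$ in essential circles. Suppose that no annulus cut from $T$ by $\G$ has both boundary circles on $\G_-$, and that every component of $\G\cap W$ separates $W$. If $W'$ is a solid torus with boundary $T$ in which the circles of $\G\cap T$ are longitudes, then $g(X\cup_TW')\leq g(M)$.
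\end{thm}

\begin{proof}
Take $f$ from Proposition \ref{adapt}, with longitudes of $W'$ as its level circles. We claim that the Reeb graph of $f|_W$ is a tree. A cycle cannot cross a component of $\G\cap W$, since these separate, so it would lie over a single $V_j$. We may suppose that $f$ increases toward $\partial_+V_j$. A level surface splits in two at the lowest point of the cycle, and two level surfaces merge at its highest point. If $\G\cap T=\emptyset$, no level surface in $V_j\cap W$ ever splits, so assume that $\G\cap T\neq\emptyset$.

When the induction in Lemma \ref{annuli} stops, the remaining annuli are vertical. Indeed, none is parallel to the bottom of the product, by hypothesis, and an outermost one parallel to the top would supply a disk $\Delta$. So at first the level surfaces in $V_j\cap W$ only appear and merge. Each later step adds a collar and a $1$-handle. If the solid torus $N$ of that step lies in $X$, then so does the $1$-handle. In $W$ there is just a concave fold at a minimum of $h$, where nothing merges. If $N$ lies in $W$, an annulus appears at a convex fold and is at once tubed to another level surface. This only adds a pendant edge to the graph. Apart from these pendant edges, every merge lies below every split. The claim follows.

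If $W$ has boundary components other than $T$, fill each with a handlebody $H$. Extend $f$ over $H$ using critical points of indices $0$ and $1$ only, or $2$ and $3$ only. This creates no cycles. It changes both $c(f)$ and $\chi(M)$ by $-\chi(H)$, so it preserves $g(f)$. Now apply Theorem \ref{replace} and Observation \ref{glue}.
\end{proof}

The second statement is the main theorem of \cite{li}, in the case to which it is reduced at the start of \cite[Section 2]{li}. It contains the inequality between a satellite and its pattern.

\begin{thm}[Li]
Let $M=X\cup_TW$ be irreducible, where $T$ is incompressible and $W$ is the exterior of a knot in an integral homology sphere. Let $W'$ be the solid torus with boundary $T$ whose meridian is the boundary $\lambda$ of a Seifert surface in $W$. Then $g(X\cup_TW')\leq g(M)$.
\end{thm}

\begin{proof}
Apply Propositions \ref{thin} and \ref{adapt} to $T$, and let $f$ be the restriction of the resulting function to $W$. Let $\mu$ be a level circle, and put $q=|\mu\cdot\lambda|$. By Observation \ref{glue}, it suffices to match $f$ on $W'$ at a cost of at most $c(f)$.

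Let $U$ be the solid torus with boundary $T$ and meridian $\mu$, and let $\rho\in[0,1]$ be its radial coordinate. Consider on $U$ the function $h(\theta)+\epsilon\sigma(\theta)(1-\rho^2)$, where $\epsilon>0$ is small and $\sigma$ is a smooth function equal to $\pm1$ near each critical point of $h$. It has one critical point for each fold. By choosing the signs we can make each fold convex or concave in $U$, as we please. The critical point has index $1$ or $2$ in the first case, and $0$ or $3$ in the second. So we can match $f$ on $U$ at cost $d$. With the opposite signs, we can extend $f$ to $W\cup_TU$ at total cost $c(f)-d$. If $q\neq1$, this closed manifold has $H_1\cong\mathbb{Z}/q\mathbb{Z}\neq0$, so its genus is positive, and Observation \ref{genus} gives $d\leq c(f)$. This settles the case $q=0$, in which $W'=U$.

If $q\geq1$, the Reeb graph is a tree. For $H_2(W,T)$ injects into $H_1(T)$ with image generated by $\lambda$, so a connected orientable surface whose boundary consists of copies of $\mu$ is null-homologous and separates $W$. The case $q=1$ is now Theorem \ref{replace}.

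If $q\geq2$, the level circles extend to a Seifert fibration $p:W'\to D^2$ with one exceptional fiber. Take $F$ as in the proof of Theorem \ref{replace}, so that $2s\leq c(f)$. If $F$ has no interior extremum, introduce one together with a saddle. Then \eqref{euler} gives $2s=d$, which is still at most $c(f)$. Choose $p$ so that the exceptional fiber lies over an interior extremum of $F$, with $F\circ p$ equal to a constant plus or minus the squared distance from that fiber nearby. Perturbing the critical circles as before gives a function which matches $f$ and has cost $2s$.
\end{proof}

\end{document}
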